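\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\bm{E}}
\newcommand{\PP}{\bm{P}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{\textbf{Almost Sure Convergence of Skyrms' Signaling Game\\ and of Mutually Reinforced Urns}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A system of mutually reinforced urns has one randomly reinforced urn at each vertex of a finite graph. Each urn draws a neighbor, and an edge is reinforced when its endpoints draw each other. Special cases are Skyrms' signaling game and the network formation model of Kious and Tarr\`es. Star-shaped limits were known to occur in these models with positive probability, and we settle the corresponding almost sure problem. First, we prove that the composition of every urn converges, for all graphs and all reinforcement means. Second, we prove that the limit graph is almost surely a union of disjoint stars, and we find the growth exponents of the urns outside these stars. When the means are equal, the stars cover the graph and all other edges are reinforced finitely often. Third, we show that the conditions obtained on the limit are sharp, up to cases of equality. It follows that reinforcement learning leads almost surely to perfect signaling if and only if there are two equally likely states, whatever the number of signals (at least two).
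\end{abstract}

\noindent
{\bf Keywords}: randomly reinforced urn, signaling game, reinforcement learning, strong consistency, comparison arguments, unstable equilibria.

\noindent
{\bf MSC Subject Classification}: 60F15, 60K35, 62L20, 91A26.

\section{Introduction}\label{sec:intro}

The signaling game of Lewis (see~\cite{Lewis}) is a standard model for the origin of meaning, and Skyrms proposed to let its players learn by urn reinforcement (see~\cite{Skyrms}). The basic question is whether the players settle on a language, and on which one. In this paper we answer it for any numbers of states and signals and any state probabilities. We first recall the game.

There are $d_1$ states, with probabilities $p_1,\dots,p_{d_1}>0$, and $d_2$ signals. The sender has an urn for each state, which initially contains one ball for each signal. The receiver has an urn for each signal, which initially contains one ball for each state. In each round Nature picks a state $i$, the sender draws a signal $j$ from urn $i$, and the receiver draws a guess from urn $j$. The balls are returned and, if the guess is $i$, each player adds a copy of the ball drawn. Hence a single number $Y_{ij,n}$ counts, after $n$ rounds, both the balls $j$ in urn $i$ and the balls $i$ in urn $j$. If $Y_{i,n}$ and $Y_{j,n}$ denote the urn totals, the probability of success is
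\begin{equation}\label{eq:success}
H_n\ =\ \sum_{i,j}p_i\,\frac{Y_{ij,n}^2}{Y_{i,n}Y_{j,n}}.
\end{equation}
Argiento \textit{et al.} (see~\cite{APSV}) proved that
\begin{equation}\label{eq:APSV}
H_n\ \stackrel{a.s.}{\rightarrow}\ 1\qquad\text{if } d_1=d_2=2 \text{ and } p_1=p_2.
\end{equation}
Simulations of larger games, and of games with unequal probabilities, also show inefficient outcomes (see~\cite{Skyrms}).

Equally likely states with general $d_1$ and $d_2$ were studied by Hu \textit{et al.} (see~\cite{HST}). Their analysis was extended by Kious and Tarr\`es (see~\cite{KT}) to a model on an arbitrary finite graph, with payoffs depending on the edge. These papers prove that the expected payoff converges and that the normalized composition approaches the set of equilibria of the mean-field equation. They also show that the stable equilibria in which no vertex is isolated are supported on unions of stars, and that each such support occurs with positive probability; see also the account in Kious \textit{et al.} (see~\cite{KMS}). To our knowledge, two questions have remained open beyond the case~\eqref{eq:APSV}: whether the composition converges almost surely, and whether its limit is almost surely star-shaped. One obstacle is that the equilibria form continua. Another is that the drift is singular where some urn holds only $o(n)$ balls, so that the classical theorems on unstable equilibria (see~\cite{BD,Pemantle}) do not apply there.

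We answer both questions positively, in a model that also allows random reinforcements. One step of our proof resembles the study of the adaptive randomly reinforced urn by Aletti \textit{et al.} (see~\cite{AGV}). They start an auxiliary urn from the current composition and compare the two urns on the event that the regime no longer changes. Fluctuations are controlled by the reciprocal of the number of balls, and increments are accumulated between linearly increasing times. To exclude unstable limits, we use an independent copy of the whole system as the auxiliary process. Since each urn is measured on its own scale, the comparison remains valid for urns that grow sublinearly.

Several other ingredients have precedents. The martingale expansion of the logarithm of a weight is used by Tarr\`es (see~\cite{Tarres}), and the tail formula~\eqref{eq:tail} is a discrete form of Rubin's construction (see~\cite{Davis}). The use of relative entropy with respect to a limit point goes back to Losert and Akin (see~\cite{LA}). The difference of two trajectories near a saddle is studied, for gradient descent, by Jin \textit{et al.} (see~\cite{Jin}).

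Section~\ref{sec:model} defines the model and states the results, and Section~\ref{sec:prelim} collects preliminary estimates. Convergence is proved in Section~\ref{sec:conv} and the shape of the limit is obtained in Section~\ref{sec:shape}. Section~\ref{sec:converse} treats the converse statement and the signaling game.

\section{Model, notation and main results}\label{sec:model}

Let $G=(V,E)$ be a finite simple graph without isolated vertices. Each edge $e=ij$ has a weight $Y_{e,n}=Y_{ij,n}=Y_{ji,n}$, with deterministic $Y_{e,0}>0$. The total and the proportions of the urn at $i$ are
$$Y_{i,n}:=\sum_{j\sim i}Y_{ij,n},\qquad Z_{ij,n}:=\frac{Y_{ij,n}}{Y_{i,n}}.$$
Let $\F_n$ describe the history up to time $n$. At time $n+1$ the urns draw independently given $\F_n$, and urn $i$ draws its neighbor $j$ with probability $Z_{ij,n}$. Put $X_{ij,n+1}=1$ if $i$ and $j$ draw each other, and $X_{ij,n+1}=0$ otherwise. Then
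$$Y_{e,n+1}\ =\ Y_{e,n}+X_{e,n+1}D_{e,n+1}.$$
The vector $(D_{e,n+1})_{e\in E}$ has a fixed law on $[0,b]^E$, with $b<\infty$, and is independent of $\F_n$ and of the draws at time $n+1$. Its coordinates may be dependent. We assume that $m_e:=\E[D_{e,1}]>0$ for every $e$.

The signaling game corresponds to the complete bipartite graph on states and signals, with $D_{ij,n}$ equal to the indicator that the $n$th state is $i$, so that $m_{ij}=p_i$. In the model of~\cite{KT}, $D_{ij,n}$ is a constant depending on the edge, times the indicator that Nature allows $i$ and $j$ to communicate. On a path with two edges, the middle urn is the randomly reinforced urn (RRU) of Muliere \textit{et al.} (see~\cite{MPS}).

For $a\in V\cup E$ and $n\geq1$, let $\Delta Y_{a,n+1}:=Y_{a,n+1}-Y_{a,n}$ and define
$$x_{a,n}:=\frac{Y_{a,n}}{n},\qquad h_{a,n}:=\E[\Delta Y_{a,n+1}|\F_n],\qquad r_{a,n}:=\frac{h_{a,n}}{x_{a,n}}.$$
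We call $r_{a,n}$ the growth rate of $a$. Omitting the time index, we have
\begin{equation}\label{eq:rates}
h_{ij}=m_{ij}Z_{ij}Z_{ji},\qquad
r_{ij}=\frac{m_{ij}x_{ij}}{x_ix_j}=\frac{m_{ij}Z_{ij}}{x_j},\qquad
r_i=\sum_{j\sim i}Z_{ij}r_{ij}.
\end{equation}

\subsection{Strong consistency of the urn compositions}

Let $E_\infty:=\{e:Y_{e,n}\rightarrow\infty\}$. Recall that a positive sequence $\{y_n\}$ is regularly varying with index $\alpha$ if $y_{\lfloor cn\rfloor}/y_n\rightarrow c^\alpha$ for all $c>0$; in that case $y_n=n^{\alpha+o(1)}$.

\begin{thm}\label{thm:conv}
With probability one, the limit $x_i:=\lim_nx_{i,n}$ exists for every $i\in V$ and the following statements hold.
\begin{itemize}
\item[(a)] The number $\alpha_i:=\big(\sum_{j:\,ij\in E_\infty}x_j/m_{ij}\big)^{-1}$ belongs to $(0,1]$, and equals $1$ if $x_i>0$. Moreover $r_{i,n}\rightarrow\alpha_i$, and $Y_{i,n}$ is regularly varying with index $\alpha_i$.
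\item[(b)] If $ij\in E_\infty$, then
$$x_{ij,n}\rightarrow\frac{x_ix_j}{m_{ij}},\qquad Z_{ij,n}\rightarrow\frac{\alpha_ix_j}{m_{ij}},\qquad r_{ij,n}\rightarrow\alpha_i+\alpha_j-1.$$
If $ij\notin E_\infty$, these three sequences tend to $0$, and $X_{ij,n}=1$ only finitely often.
\item[(c)] $\alpha_i+\alpha_j\geq1$ for every edge $ij$.
\end{itemize}
\end{thm}

The proof is given in Section~\ref{sec:conv}. We write $x_{ij}$, $Z_{ij}$ and $r_{ij}$ for the limits.

\subsection{Shape of the limit}

The \emph{limit graph} $G_\infty$ consists of the edges with $x_e>0$ and their endpoints. A vertex $i$ is \emph{covered} if it belongs to $G_\infty$, that is, if $x_i>0$. A \emph{star} is a connected graph with at least one edge in which some vertex, called a \emph{center}, belongs to all edges. A single edge has two centers.

\begin{thm}\label{thm:shape}
With probability one the following statements hold.
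\begin{itemize}
\item[(a)] Every component of $G_\infty$ is a star. The means $m_e$ are constant on each star, and the sum of the $x_e$ over the star equals this constant.
\item[(b)] Every uncovered vertex $j$ has a covered neighbor $\sigma(j)$ such that $Z_{j\sigma(j)}=1$, and
$$\alpha_j\ =\ \frac{m_{j\sigma(j)}}{x_{\sigma(j)}}\ \leq\ 1.$$
\item[(c)] The inequality in (b) is strict when $\sigma(j)$ is a center.
\end{itemize}
\end{thm}

For equal means, the description is simpler.

\begin{cor}\label{cor:equal}
Assume that all the means $m_e$ are equal. Then, almost surely, $G_\infty$ is a union of disjoint stars covering $V$, and every edge outside $G_\infty$ is reinforced only finitely often.
\end{cor}

Both results are proved in Section~\ref{sec:shape}. For an RRU with $m_1>m_2$, part (b) gives the known exponent $m_2/m_1$ of the inferior color (see~\cite{MF}).

The next theorem is a converse. When all vertices are covered, it is due to~\cite{HST,KT} for the models considered there.

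\begin{thm}\label{thm:converse}
Let $G^*$ be a union of disjoint stars in $G$, with $m_e$ constant on each star. Let $x^*_e>0$, $e\in G^*$, be numbers whose sum over each star equals that constant, and let $x^*_i$ be their sum at the vertex $i$. Suppose that each vertex $j\notin G^*$ is assigned a neighbor $\sigma(j)\in G^*$ with
$$\alpha^*_j:=m_{j\sigma(j)}/x^*_{\sigma(j)}<1,$$
and that $\alpha_j^*+\alpha_l^*>1$ whenever $j,l\notin G^*$ are adjacent. Then, for any $\delta>0$, with positive probability $G_\infty=G^*$, $|x_e-x_e^*|\leq\delta$ for all $e\in G^*$, and $Z_{j\sigma(j)}=1$ for all $j\notin G^*$.
\end{thm}

\begin{rem}
The necessary conditions and the sufficient ones differ in two cases of equality: $\alpha_j=1$ when $\sigma(j)$ is not a center, and $\alpha_j+\alpha_l=1$ for adjacent uncovered vertices. We do not decide whether these cases can have positive probability. Neither arises when the means are equal.
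\end{rem}

\subsection{The signaling game}

In the signaling game a star is either a state with its synonymous signals, or a signal shared by several states.

\begin{thm}\label{thm:signal}
Consider the signaling game with $d_1,d_2\geq2$.
\begin{itemize}
\item[(a)] Almost surely, the strategies of both players converge, $G_\infty$ is a union of disjoint stars containing every signal, and states in the same star are equally likely. The success probability $H_n$ converges to the sum, over the stars, of this common state probability.
\item[(b)] If all states are equally likely then, almost surely, $G_\infty$ also contains every state, and $H_n\rightarrow K/d_1$, where $K\geq2$ is the number of stars.
\item[(c)] $\PP(H_n\rightarrow1)=1$ if and only if $d_1=2$ and $p_1=p_2$.
\end{itemize}
\end{thm}

Theorems~\ref{thm:converse} and~\ref{thm:signal} are proved in Section~\ref{sec:converse}.

\section{Preliminary results}\label{sec:prelim}

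Below, $C$ and $c$ denote positive constants whose values may change. Note that at most one edge at each vertex is reinforced in a given step. Hence $0\leq\Delta Y_{a,n}\leq b$ and $x_{a,n}\leq C$ for all $a\in V\cup E$. We set $\Delta M_{a,n+1}:=\Delta Y_{a,n+1}-h_{a,n}$.

The first lemma bounds all fluctuations after time $n$ in terms of the number of balls at time $n$. It is similar in purpose to the harmonic moment estimates of~\cite{AGV}.

\begin{lem}\label{lem:harmonic}
Let $a\in V\cup E$. For any $p>1$,
\begin{equation}\label{eq:harmonic}
\sum_{k\geq n}\frac{\Delta Y_{a,k+1}}{Y_{a,k}^p}\ \leq\ C_p\,Y_{a,n}^{1-p}.
\end{equation}
If $\xi_{k+1}$ are martingale differences with $|\xi_{k+1}|\leq(\Delta Y_{a,k+1}+h_{a,k})/Y_{a,k}$, then
\begin{equation}\label{eq:fourth}
\E\Big[\sup_{K\geq n}\Big|\sum_{k=n}^K\xi_{k+1}\Big|^4\,\Big|\,\F_n\Big]\ \leq\ \frac{C}{Y_{a,n}^2}.
\end{equation}
\end{lem}

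\begin{proof}
Since $Y_{a,k+1}\leq CY_{a,k}$, the sum in~\eqref{eq:harmonic} is at most a constant times $\int_{Y_{a,n}}^\infty y^{-p}dy$.

Now let $w_k:=h_{a,k}/Y_{a,k}^2$. By~\eqref{eq:harmonic}, $\E[\sum_{q\geq k}w_q|\F_k]\leq C/Y_{a,n}$ for $k\geq n$, and so
$$\E\Big[\Big(\sum_{k\geq n}w_k\Big)^2\Big|\F_n\Big]\ \leq\ 2\,\E\Big[\sum_{k\geq n}w_k\sum_{q\geq k}w_q\Big|\F_n\Big]\ \leq\ \frac{C}{Y_{a,n}^2}.$$
Since $\sum_{k\geq n}\xi_{k+1}^2\leq C/Y_{a,n}+2b\sum_{k\geq n}w_k$, the Burkholder--Davis--Gundy inequality gives~\eqref{eq:fourth}.
\end{proof}

Next, we relate the weights to their growth rates.

\begin{lem}\label{lem:log}
For any $a\in V\cup E$ and $1\leq n\leq k$,
\begin{equation}\label{eq:log}
\Big|\log\frac{Y_{a,k}}{Y_{a,n}}-\sum_{q=n}^{k-1}\frac{r_{a,q}}{q}-\sum_{q=n}^{k-1}\frac{\Delta M_{a,q+1}}{Y_{a,q}}\Big|\ \leq\ \frac{C}{Y_{a,n}}.
\end{equation}
The sequence $\log Y_{a,n}-\sum_{k=1}^{n-1}r_{a,k}/k$ converges a.s.\ to a finite limit, and $Y_{i,n}\stackrel{a.s.}{\rightarrow}\infty$ for every $i\in V$.
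\end{lem}

\begin{proof}
We have $h_{a,q}/Y_{a,q}=r_{a,q}/q$ and $|\log(1+t)-t|\leq t^2$ for $t\geq0$. With $t=\Delta Y_{a,q+1}/Y_{a,q}$, these errors are summable by~\eqref{eq:harmonic}, which gives~\eqref{eq:log}. The martingale converges by~\eqref{eq:fourth}. Finally, $r_{i,n}=\sum_jm_{ij}Z_{ij,n}^2/x_{j,n}\geq c$, so that $Y_{i,n}\rightarrow\infty$.
\end{proof}

The last lemma is deterministic, and its proof follows the Lyapunov--Perron method. It states that a linear recursion with an expanding direction can remain bounded only if a certain weighted sum of its inputs nearly vanishes. It is used in Section~\ref{sec:shape}.

\begin{lem}\label{lem:linear}
Let $A$ be a real square matrix with a real eigenvector $v$ of eigenvalue $\lambda>0$. There exist $C_0,\eta_0,\varepsilon_0>0$ and, for all large $n$, row vectors $\{\ell_{n,k};k\geq n\}$ satisfying
$$|\ell_{n,k}|\leq C_0\quad(k\geq n),\qquad \ell_{n,k}v\geq\eta_0\quad(n\leq k<2n),$$
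with the following property. Let $\{z_k;k\geq n\}$ be a bounded sequence with $z_n=0$ and
$$z_{k+1}=z_k+k^{-1}A_kz_k+\zeta_{k+1},\qquad \|A_k-A\|\leq\varepsilon\leq\varepsilon_0,$$
and assume that $\Xi:=\sup_K|\sum_{k=n}^K\zeta_{k+1}|<\infty$. Then
$$\Big|\sum_{k\geq n}\ell_{n,k}\zeta_{k+1}\Big|\ \leq\ C_0\,\varepsilon\,\Xi.$$
\end{lem}

\begin{proof}
Let $L^+$ and $L^-$ be the spectral subspaces of $A$ for the eigenvalues with positive and non-positive real part, and write $u=u^++u^-$ accordingly. Choose $\mu>0$ such that $3\mu$ is smaller than all the positive real parts. There is an inner product for which $L^+\perp L^-$, $\langle u,Au\rangle\geq3\mu|u|^2$ on $L^+$, and $\langle u,Au\rangle\leq\mu|u|^2/4$ on $L^-$. Let $\Phi_{k,q}:=\prod_{t=q}^{k-1}(I+A/t)$. For large $n$ and $n\leq q\leq k$,
\begin{equation}\label{eq:dichotomy}
\|\Phi_{k,q}|_{L^-}\|\leq C(k/q)^{\mu/2},\qquad \|\Phi_{k,q}^{-1}|_{L^+}\|\leq C(q/k)^{2\mu}.
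\end{equation}

Put $u_k:=z_k-\sum_{q=n}^{k-1}\zeta_{q+1}$. Then $u_{k+1}=(I+A/k)u_k+w_k/k$, where $|w_k|\leq C(\Xi+\varepsilon|z_k|)$. Since $u_n=0$ and $u$ is bounded,
$$u_k^-=\sum_{q=n}^{k-1}\Phi_{k,q+1}\frac{w_q^-}{q},\qquad u_k^+=-\sum_{q\geq k}\Phi_{q+1,k}^{-1}\frac{w_q^+}{q}.$$
In the norm $\|z\|_\mu:=\sup_{k\geq n}(n/k)^\mu|z_k|$, these formulas and~\eqref{eq:dichotomy} yield $\|u\|_\mu\leq C\|w\|_\mu$. Hence $\|z\|_\mu\leq C\Xi+C\varepsilon\|z\|_\mu$, and $\|z\|_\mu\leq C\Xi$ if $\varepsilon_0$ is small.

Define $\ell_{n,k}u:=\langle v,\Phi_{k+1,n}^{-1}u^+\rangle$. Then $|\ell_{n,k}|\leq C(n/k)^{2\mu}$, and $\ell_{n,k}v\geq e^{-\lambda}|v|^2$ for $k<2n$. The recursion for $z$ gives
$$\ell_{n,K}z_{K+1}\ =\ \sum_{k=n}^K\ell_{n,k}\big(k^{-1}(A_k-A)z_k+\zeta_{k+1}\big).$$
The left-hand side tends to $0$ as $K\rightarrow\infty$. Therefore
$$\Big|\sum_{k\geq n}\ell_{n,k}\zeta_{k+1}\Big|\ \leq\ C\varepsilon\|z\|_\mu\sum_{k\geq n}k^{-1}(n/k)^{\mu}\ \leq\ C\varepsilon\,\Xi.\qedhere$$
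\end{proof}

\section{Proof of strong consistency}\label{sec:conv}

The proof of Theorem~\ref{thm:conv} has three steps. In Subsection~\ref{sub:entropy} we show that an entropy functional is almost increasing. Unlike the success probability~\eqref{eq:success}, this functional is continuous where an urn becomes negligible. In Subsection~\ref{sub:totals} we deduce that the normalized urn totals cannot move away from any of their limit points. The remaining limits are computed in Subsection~\ref{sub:limits}.

\subsection{An entropy functional}\label{sub:entropy}

Define $s_n:=\sum_{e}x_{e,n}$ and
$$\psi_n:=\sum_{e\in E}x_{e,n}(1+\log r_{e,n}),\qquad \Lambda_n:=\sum_{e\in E}x_{e,n}(r_{e,n}-1)\log r_{e,n}.$$
Each term of $\Lambda_n$ is non-negative.

\begin{lem}\label{lem:entropy}
Almost surely, $\sum_n\Lambda_n/n<\infty$, the sequence $s_n$ converges to a limit $s_\infty$, and
\begin{equation}\label{eq:onesided}
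\liminf_{n\rightarrow\infty}\ \inf_{K\geq n}\ \sum_{k=n}^{K}\frac{s_\infty-s_k}{k}\ \geq\ 0.
\end{equation}
\end{lem}

\begin{proof}
By~\eqref{eq:rates}, $\psi_n$ is the value at $(x_{e,n})_{e\in E}$ of
$$\psi(x)=\sum_{e\in E}x_e\big(1+\log(m_ex_e)\big)-\sum_{i\in V}x_i\log x_i,\qquad x_i=\sum_{e\ni i}x_e.$$
Hence $\psi_n$ is bounded, and $\partial\psi/\partial x_e=\log r_e$. We have $x_{a,n+1}-x_{a,n}=(\Delta Y_{a,n+1}-x_{a,n})/(n+1)$. Moreover, the first order Taylor remainder of $t\log t$ between $t$ and $t'$ lies in $[0,(t'-t)^2/t]$. Therefore
$$\psi_{n+1}-\psi_n\ =\ \frac{\Lambda_n}{n+1}+J_{1n}+J_{2n},$$
where
$$J_{1n}:=\sum_{e\in E}\frac{\Delta M_{e,n+1}\log r_{e,n}}{n+1},\qquad
|J_{2n}|\leq\frac{C}{n^2}+C\sum_{a\in V\cup E}\frac{\Delta Y_{a,n+1}}{nY_{a,n}}.$$
Since $|\log r_{e,n}|\leq C\log(n+1)$, the martingale $\sum_nn^{1/3}J_{1n}$ converges a.s. Since $Y_{a,n}\leq Cn$, inequality~\eqref{eq:harmonic} with $p=5/3$ gives $\sum_nn^{1/3}|J_{2n}|<\infty$. By Abel summation, $\sum_{k\geq n}(J_{1k}+J_{2k})=o(n^{-1/3})$. It follows that $\sum_n\Lambda_n/n<\infty$, that $\psi_n$ has a limit $\psi_\infty$, and that
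\begin{equation}\label{eq:psi}
\psi_n\ \leq\ \psi_\infty+o(n^{-1/3}).
\end{equation}

Now, $0\leq r-1-\log r\leq(r-1)\log r$ for $r>0$, so that $0\leq\sum_eh_{e,n}-\psi_n\leq\Lambda_n$. Consequently,
$$s_{n+1}-s_n\ =\ \frac{\sum_eh_{e,n}-s_n+\sum_e\Delta M_{e,n+1}}{n+1}\ =\ \frac{\psi_n-s_n}{n+1}+J_{3n},$$
where $\sum_nJ_{3n}$ converges a.s. Equivalently, $(n+1)s_{n+1}-ns_n=\psi_n+(n+1)J_{3n}$, and Kronecker's lemma gives $s_n\rightarrow s_\infty=\psi_\infty$. The last display then shows that $\sum_n(\psi_n-s_n)/n$ converges. Together with~\eqref{eq:psi}, this proves~\eqref{eq:onesided}.
\end{proof}

\subsection{Convergence of the urn totals}\label{sub:totals}

The following lemma rules out a slow drift along a continuum of equilibria.

\begin{lem}\label{lem:totals}
Almost surely, $x_{i,n}$ converges for every $i\in V$.
\end{lem}

\begin{proof}
Fix a trajectory on which Lemmas~\ref{lem:log} and~\ref{lem:entropy} hold, and let $(\bar x_i)_{i\in V}$ be a limit point of $(x_{i,n})_{i\in V}$. Then $\sum_i\bar x_i=2s_\infty$. With the convention $0\log0=0$, define
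$$R_n\ :=\ \sum_{i\in V}\Big(\bar x_i\log\frac{\bar x_i}{x_{i,n}}-\bar x_i+x_{i,n}\Big).$$
Each term is non-negative and $\liminf_nR_n=0$. It suffices to show that $R_n\rightarrow0$.

There are finitely many sums $\sum_{i\in I}\bar x_i/m_{ij}$, where $j$ is a vertex and $I$ is a set of neighbors of $j$. Choose $\eta\in(0,1)$ such that none of them lies in $(1,(1-\eta)^{-2}]$. Then choose $\kappa>0$ such that $R_n<\kappa$ implies $x_{i,n}\geq(1-\eta)\bar x_i$ for all $i$.

Consider a time $n$ with $R_n<\kappa$, and let $E_n:=\{e:r_{e,n}\geq1-\eta\}$. For each vertex $j$, by~\eqref{eq:rates},
$$1\ \geq\sum_{i:\,ij\in E_n}Z_{ji,n}\ =\sum_{i:\,ij\in E_n}\frac{r_{ij,n}x_{i,n}}{m_{ij}}\ \geq\ (1-\eta)^2\sum_{i:\,ij\in E_n}\frac{\bar x_i}{m_{ij}}.$$
By the choice of $\eta$, this improves to
\begin{equation}\label{eq:rounding}
\sum_{i:\,ij\in E_n}\frac{\bar x_i}{m_{ij}}\ \leq\ 1.
\end{equation}
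The inequality $mZ^2/x\geq2Z-x/m$ gives
$$r_{i,n}\ \geq\ 2-2\sum_{j:\,ij\in E\setminus E_n}Z_{ij,n}-\sum_{j:\,ij\in E_n}\frac{x_{j,n}}{m_{ij}}.$$
We multiply by $\bar x_i$ and sum over $i$. By~\eqref{eq:rounding}, the last sums contribute at most $\sum_jx_{j,n}=2s_n$. For the middle sums we use $\bar x_iZ_{ij,n}\leq x_{ij,n}/(1-\eta)$ and $\sum_{e\notin E_n}x_{e,n}\leq\Lambda_n/\eta^2$. We obtain
\begin{equation}\label{eq:drift}
\sum_{i\in V}\bar x_i(r_{i,n}-1)\ \geq\ 2(s_\infty-s_n)-C_\eta\Lambda_n\qquad\text{whenever }R_n<\kappa.
\end{equation}

By Lemma~\ref{lem:log} and the convergence of $s_n$, as $n\rightarrow\infty$ and uniformly in $K>n$,
$$R_K-R_n\ =\ -\sum_{k=n}^{K-1}\frac1k\sum_{i\in V}\bar x_i(r_{i,k}-1)+o(1).$$
Hence, by~\eqref{eq:drift} and Lemma~\ref{lem:entropy}, there are positive numbers $\epsilon_n\rightarrow0$ such that $R_K\leq R_n+\epsilon_n$ whenever $R_k<\kappa$ for all $n\leq k<K$. If $R_n+\epsilon_n<\kappa$, induction on $K$ gives $R_K\leq R_n+\epsilon_n$ for all $K>n$. Since $\liminf_n(R_n+\epsilon_n)=0$, we conclude that $R_n\rightarrow0$.
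\end{proof}

\subsection{Convergence of the proportions and of the growth rates}\label{sub:limits}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
We argue on a trajectory on which Lemmas~\ref{lem:log} and~\ref{lem:totals} hold. Fix $e=ij$ and put $\Gamma_n:=\sum_{k=1}^{n-1}r_{e,k}/k$. By Lemma~\ref{lem:log}, $Y_{e,n}\sim\gamma\exp(\Gamma_n)$ for some $\gamma\in(0,\infty)$, and $r_{e,k}/k=m_eZ_{ij,k}/Y_{j,k}\rightarrow0$. Thus
$$\frac{m_e}{Y_{i,k}Y_{j,k}}\ =\ \frac{r_{e,k}}{kY_{e,k}}\ \sim\ \gamma^{-1}\big(\exp(-\Gamma_k)-\exp(-\Gamma_{k+1})\big).$$
Hence $\sum_k(Y_{i,k}Y_{j,k})^{-1}<\infty$ for every edge, and
\begin{equation}\label{eq:tail}
\sum_{k\geq n}\frac{m_e}{Y_{i,k}Y_{j,k}}\ \sim\ \frac1{Y_{e,n}}\qquad\text{if }e\in E_\infty.
\end{equation}

Suppose that $e\notin E_\infty$. Then $x_{e,n}$ and $Z_{ij,n}$ tend to $0$. The sequence $(Y_{i,n}Y_{j,n})^{-1}$ is summable and non-increasing, so it is $o(1/n)$, and $r_{e,n}\rightarrow0$. Also $\sum_nZ_{ij,n}Z_{ji,n}<\infty$. By the conditional Borel--Cantelli lemma, outside a null set $X_{e,n}=1$ only finitely often.

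Now fix $i\in V$ and let $\beta_i:=\sum_{j:\,ij\in E_\infty}x_j/m_{ij}$. Since $\sum_{j:\,ij\in E_\infty}Z_{ij,n}\rightarrow1$, the Cauchy--Schwarz inequality gives $\liminf_nr_{i,n}\geq1/\beta_i$, where $1/0=\infty$. As $Y_{i,n}\leq Cn$, Lemma~\ref{lem:log} forces $\beta_i\geq1$, that is, $\alpha_i\in(0,1]$. In particular there is an edge $ij\in E_\infty$ with $x_j>0$, and therefore
$$\varphi_n\ :=\ \sum_{k\geq n}\frac1{kY_{i,k}}\ <\ \infty.$$
Writing $Y_{j,k}=kx_{j,k}$ in~\eqref{eq:tail}, we get $Y_{ij,n}\varphi_n\rightarrow x_j/m_{ij}$ for every $ij\in E_\infty$, also when $x_j=0$. For the other edges at $i$, $Y_{ij,n}\varphi_n\rightarrow0$. Hence $Y_{i,n}\varphi_n\rightarrow\beta_i$, and $Z_{ij,n}\rightarrow\alpha_ix_j/m_{ij}$ for $ij\in E_\infty$.

If $ij\in E_\infty$ and $x_j>0$, then $r_{ij,n}\rightarrow\alpha_i$ by~\eqref{eq:rates}. By Lemma~\ref{lem:log}, $Y_{ij,n}$ is regularly varying with index $\alpha_i$. The same holds for $Y_{i,n}$, because $Z_{ij,n}$ has a positive limit. In particular $\alpha_i=1$ if $x_i>0$, and the limit of $x_{ij,n}=Z_{ij,n}x_{i,n}$ follows for all $ij\in E_\infty$.

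Finally, for any edge $ij$ the sequence $y_k:=(Y_{i,k}Y_{j,k})^{-1}$ is summable and regularly varying with index $-\theta$, where $\theta=\alpha_i+\alpha_j$. For such a sequence $\theta\geq1$, which is (c), and Karamata's theorem states that $ny_n/\sum_{k\geq n}y_k\rightarrow\theta-1$ (see~\cite[Theorem 1.5.11]{BGT}). By~\eqref{eq:tail}, this means that $r_{ij,n}\rightarrow\alpha_i+\alpha_j-1$ for $ij\in E_\infty$. All edge rates thus converge, and $r_{ij}=\alpha_i$ whenever $Z_{ij}>0$. By~\eqref{eq:rates}, $r_{i,n}\rightarrow\alpha_i$.
\end{proof}

\section{Proof of the shape of the limit}\label{sec:shape}

Let $S_n$ be the vector of all the quantities $x_{e,n}$, $Z_{ij,n}$ and $r_{e,n}$, and let $S_\infty$ be its limit. Consider a deterministic point $s=(x,Z,r)$ of the form described in Theorem~\ref{thm:conv}. We call it \emph{unstable} in each of the following cases:
\begin{itemize}
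\item[(I)] the graph $\{e:x_e>0\}$ has a component $\mathcal{C}$ that is not a star;
\item[(II)] some vertex $j$ with $x_j=0$ has two neighbors $i_1,i_2$ with $Z_{ji_1},Z_{ji_2}>0$;
\item[(III)] some edge $f=jl$ has $x_j=x_l=0$ and $r_f>0$.
\end{itemize}
We show that $S_\infty$ is a.s.\ not unstable. In Subsection~\ref{sub:compare} we find that the difference between two copies of the system obeys a linear recursion, whose coefficients stay regular even when some urns are negligible. In Subsection~\ref{sub:exclude} we show that the noise between times $n$ and $2n$ prevents both copies from remaining near an unstable point. Theorem~\ref{thm:shape} is deduced in Subsection~\ref{sub:shape}.

\subsection{Comparison of two urn systems}\label{sub:compare}

In each case we follow a vector $U_k$, and we measure its fluctuations by a number of balls $T_k$:
$$\begin{array}{lll}
\text{(I)} & U_k:=(x_{e,k})_{e\in E}, & T_k:=k;\\[2pt]
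\text{(II)} & U_k:=\big((x_{e,k})_{e\in E},\ (Z_{ji,k})_{i\sim j}\big), & T_k:=Y_{j,k};\\[2pt]
\text{(III)} & U_k:=\big((x_{e,k})_{e\in E},\ (Z_{ji,k})_{i\sim j},\ (Z_{li,k})_{i\sim l},\ \log r_{f,k}\big),\quad & T_k:=Y_{f,k}.
\end{array}$$
Note that $U_k$ is bounded while $S_k$ is close to $s$. A prime will refer to a second system, observed at the same time.

\begin{lem}\label{lem:compare}
Let $s$ be unstable. There is a decomposition
$$U_{k+1}\ =\ U_k+k^{-1}F_k+\xi_{k+1}+\rho_{k+1},$$
where $F_k$ is $\F_k$-measurable and $\E[\xi_{k+1}|\F_k]=0$, with the following properties.
\begin{itemize}
\item[(a)] $\sum_{k\geq n}|\rho_{k+1}|\leq C/T_n$ and, for any deterministic row vectors with $|\ell_k|\leq1$,
$$\E\Big[\sup_{K\geq n}\Big|\sum_{k=n}^K\ell_k\xi_{k+1}\Big|^4\,\Big|\,\F_n\Big]\leq\frac{C}{T_n^2}.$$
\item[(b)] $F_k-F_k'=A(S_k,S_k')(U_k-U_k')$, where the matrix $A(\cdot,\cdot)$ is continuous at $(s,s)$. The matrix $A:=A(s,s)$ has a real eigenvector $v$ with a positive eigenvalue.
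\item[(c)] Given $C_0,\eta_0>0$, there are $c_0>0$ and a neighborhood $\mathcal{N}_0$ of $s$ such that
$$\E[(\ell\xi_{k+1})^2|\F_k]\ \geq\ \frac{c_0}{kT_k}$$
whenever $S_k\in\mathcal{N}_0$, $|\ell|\leq C_0$ and $\ell v\geq\eta_0$.
\end{itemize}
\end{lem}

\begin{proof}
We omit the time index. The increments of the coordinates between times $k$ and $k+1$ are
\begin{align*}
\Delta x_e&=\frac{h_e-x_e}{k}+\frac{\Delta M_e}{k}+O(k^{-2}),\\
\Delta Z_{ji}&=\frac{Z_{ji}(r_{ji}-r_j)}{k}+\frac{\Delta M_{ji}-Z_{ji}\Delta M_j}{Y_j}+O\Big(\frac{\Delta Y_j}{Y_j^2}\Big),\\
\Delta\log r_f&=\frac{1+r_f-r_j-r_l}{k}+\Big(\frac{\Delta M_f}{Y_f}-\frac{\Delta M_j}{Y_j}-\frac{\Delta M_l}{Y_l}\Big)\\
&\qquad+O\Big(k^{-2}+\sum_{a\in\{f,j,l\}}\frac{\Delta Y_a}{Y_a^2}\Big).
\end{align*}
The second formula comes from $\Delta Z_{ji}=(\Delta Y_{ji}-Z_{ji}\Delta Y_j)/(Y_j+\Delta Y_j)$, and the third from $r_f=m_fkY_f/(Y_jY_l)$. In each formula, the three terms define $k^{-1}F_k$, $\xi_{k+1}$ and $\rho_{k+1}$.

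For part (a), note that $T_k\leq Ck$, and that every denominator $Y_a$ occurring in a given case is at least $T_k$. The terms with denominator $k$ have bounded numerators. The claim follows from Lemma~\ref{lem:harmonic} and the Burkholder--Davis--Gundy inequality.

For part (b), write $\delta y:=y-y'$. For any edge $ij$,
$$\delta Z_{ij}=\frac{\delta x_{ij}-Z_{ij}'\delta x_i}{x_i},\qquad \delta Z_{ji}=\frac{\delta x_{ij}-Z_{ji}\delta x_j}{x_j'}.$$
Using these and~\eqref{eq:rates}, we obtain the exact identities
\begin{align}
\delta h_{ij}&=r_{ij}(\delta x_{ij}-Z'_{ij}\delta x_i)+r'_{ij}(\delta x_{ij}-Z_{ji}\delta x_j),\label{eq:diff1}\\
\delta(Z_{ji}r_{ji})&=(r_{ji}+r'_{ji})\,\delta Z_{ji}-\frac{r_{ji}r'_{ji}}{m_{ji}}\,\delta x_i.\label{eq:diff2}
\end{align}
Moreover, $\delta r_j=\sum_i\delta(Z_{ji}r_{ji})$ and $\delta(Z_{ji}r_j)=r_j\delta Z_{ji}+Z_{ji}'\delta r_j$. Also $\delta r_f=\bar r\,\delta\log r_f$, where $\bar r$ is the logarithmic mean of $r_f$ and $r_f'$. These identities define $A(S_k,S'_k)$ and show that it is continuous at $(s,s)$. It remains to find $v$ and to prove (c) in each case.

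\smallskip
\emph{Case (I).} For $u\in\mathbb{R}^E$ put $u_i:=\sum_{e\ni i}u_e$. At the point $s$ we have $r_e=1$ on $\mathcal{C}$, and $Z_{ij}=0$ when $i\in\mathcal{C}$ and $ij\notin\mathcal{C}$. By~\eqref{eq:diff1}, $A$ preserves the space of vectors supported on $\mathcal{C}$ and acts on it by
$$(Au)_{ij}\ =\ u_{ij}-x_{ij}\Big(\frac{u_i}{x_i}+\frac{u_j}{x_j}\Big).$$
This map is symmetric for the inner product $\sum_{e\in\mathcal{C}}u_ew_e/x_e$, with quadratic form
$$Q(u)=\sum_{e\in\mathcal{C}}\frac{u_e^2}{x_e}-\sum_{i\in\mathcal{C}}\frac{u_i^2}{x_i}.$$
Call an edge of $\mathcal{C}$ \emph{inner} if both its endpoints have degree at least two in $\mathcal{C}$. Since $\mathcal{C}$ is connected and is not a star, it has a vertex of degree at least two, and each such vertex belongs to an inner edge. Take an inner edge $ij$ and further edges $ii'$ and $jj'$ of $\mathcal{C}$. Let $u_{ij}=1$, $u_{ii'}=u_{jj'}=-1$, and $u=0$ elsewhere. Then $u_i=u_j=0$ and $Q(u)\geq1/x_{ij}>0$. Indeed, if $i'\neq j'$ then $x_{i'}\geq x_{ii'}$ and $x_{j'}\geq x_{jj'}$, while if $i'=j'$ then $4/x_{i'}\leq1/x_{ii'}+1/x_{jj'}$. Hence $A$ has a positive eigenvalue, with an eigenvector $v$ supported on $\mathcal{C}$.

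By conditioning on the draws, $k^2\E[(\ell\xi_{k+1})^2|\F_k]$ is at least the conditional variance of $W:=\sum_e\ell_em_eX_{e,k+1}$. This variance is a continuous function of $\ell$ and of the proportions. By compactness, it suffices to show that it is positive at $s$ when $\ell v\neq0$.

Suppose then that $W$ is constant on all the draws that are possible at $s$. Let $ij$ be an inner edge, and fix the draws of the other urns. Each of $i$ and $j$ may or may not draw the other, and $X_{ij}$ is the only indicator that depends on both draws. Taking the second difference in these two draws gives $\ell_{ij}=0$. Any other edge of $\mathcal{C}$ joins a leaf $j$, which always draws its neighbor $i$, to a vertex $i$ lying on an inner edge. Switching the draw of $i$ from the inner edge to $j$ changes $W$ by $\ell_{ij}m_{ij}$, so again $\ell_{ij}=0$. Thus $\ell v=0$, as required.

\smallskip
\emph{Case (II).} Let $v$ have entries $1$ and $-1$ in the coordinates $Z_{ji_1}$ and $Z_{ji_2}$, and $0$ elsewhere. At $s$ we have $r_{ji_1}=r_{ji_2}=r_j=\alpha_j$. By~\eqref{eq:diff2}, the variation of $r_j$ in the direction $v$ vanishes, and $Av=2\alpha_jv-\alpha_jv=\alpha_jv$.

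Near $s$ the growth rates are bounded, so that $h_a/Y_a=O(1/k)$. Hence
$$\ell\xi_{k+1}\ =\ \frac1{Y_j}\sum_{i\sim j}c_i\Delta Y_{ji}+O(k^{-1}),$$
where the $c_i$ are $\F_k$-measurable and $c_{i_1}-c_{i_2}=\ell v\geq\eta_0$. At most one of the $\Delta Y_{ji}$ is non-zero, and
$$\E[(\Delta Y_{ji})^2|\F_k]\ \geq\ m_{ji}h_{ji}\ =\ m_{ji}Z_{ji}r_{ji}Y_j/k.$$
Thus $\E[(\ell\xi_{k+1})^2|\F_k]\geq(c-Cx_{j,k})/(kY_{j,k})$. Since $x_j=0$ at $s$, part (c) follows.

\smallskip
\emph{Case (III).} Let $v$ be the unit vector of the coordinate $\log r_f$. In the identities defining $A$, the difference $\delta\log r_f$ occurs only in $\delta r_f$, and so $Av=r_fv$. On the event $\{X_{f,k+1}=1\}$ no other edge at $j$ or $l$ is reinforced. Hence, on this event and near $s$,
$$\ell\xi_{k+1}\ =\ \frac{D_{f,k+1}}{Y_f}\big(\ell v+O(Z_{jl}+Z_{lj})\big)+O(k^{-1}).$$
At $s$ we have $Z_{jl}=Z_{lj}=x_f=0$ and $r_f>0$. Thus, near $s$, $\E[(\ell\xi_{k+1})^2|\F_k]\geq(c\,r_{f,k}-Cx_{f,k})/(kY_{f,k})$, and part (c) follows.
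\end{proof}

\subsection{Unstable limits have probability zero}\label{sub:exclude}

We now combine Lemmas~\ref{lem:linear} and~\ref{lem:compare}.

\begin{lem}\label{lem:exclude}
Almost surely, $S_\infty$ is not unstable.
\end{lem}

\begin{proof}
It is enough to find, for each unstable $s$, an open neighborhood $\mathcal{N}$ with $\PP(S_\infty\in\mathcal{N})=0$, because countably many such neighborhoods cover all unstable points.

Take $A$ and $v$ from Lemma~\ref{lem:compare}(b), then $C_0,\eta_0,\varepsilon_0$ and $\ell_{n,k}$ from Lemma~\ref{lem:linear}, and then $c_0$ and $\mathcal{N}_0$ from Lemma~\ref{lem:compare}(c). Given $\varepsilon\in(0,\varepsilon_0]$, let $\mathcal{N}\subset\mathcal{N}_0$ be a small open ball around $s$, such that $\|A(\cdot,\cdot)-A\|\leq\varepsilon$ on $\mathcal{N}\times\mathcal{N}$. In case (III), we also require that $r_f$ be bounded away from $0$ on $\mathcal{N}$. The constants below do not depend on $\varepsilon$.

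Suppose that $\PP(S_\infty\in\mathcal{N})>0$, and define
$$B_n\ :=\ \{S_k\in\mathcal{N}\text{ for all }k\geq n\}\cap\{T_{2n}\leq3T_n\}.$$
On $\{S_\infty\in\mathcal{N}\}$, Theorem~\ref{thm:conv} and Lemma~\ref{lem:log} show that $T_n$ is regularly varying with index in $(0,1]$. Hence $T_n\rightarrow\infty$ and $B_n$ occurs for all large $n$. L\'evy's zero-one law, applied to the events $\cap_{n\geq n_0}B_n$, gives $\PP(B_n|\F_n)\rightarrow1$ a.s.\ on $\{S_\infty\in\mathcal{N}\}$. By the Markov property, we can therefore choose for each $n$ a deterministic composition such that, for the system started from it at time $n$,
$$\PP(B_n)\rightarrow1\qquad\text{and}\qquad T_n\rightarrow\infty.$$

Start two independent systems from this composition at time $n$, and set
$$\Theta_n:=\sum_{k\geq n}\ell_{n,k}(\xi_{k+1}-\xi'_{k+1}),\qquad \Xi_n:=\sup_{K\geq n}\Big|\sum_{k=n}^K(\xi_{k+1}-\xi'_{k+1})\Big|.$$
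By Lemma~\ref{lem:compare}(a), $\E[\Theta_n^4]+\E[\Xi_n^4]\leq C/T_n^2$. By the orthogonality of martingale differences and Lemma~\ref{lem:compare}(c),
\begin{equation}\label{eq:lower}
\E[\Theta_n^2]\ \geq\ 2\sum_{k=n}^{2n-1}\E\Big[\frac{c_0\ind_{\{S_k\in\mathcal{N}\}}}{kT_k}\Big]\ \geq\ \frac{c_0\PP(B_n)}{3T_n}.
\end{equation}

On $B_n\cap B_n'$, the difference $z_k:=U_k-U'_k$ satisfies the assumptions of Lemma~\ref{lem:linear}, with $\zeta=\xi-\xi'+\rho-\rho'$. On this event, therefore, $|\Theta_n|\leq C_0\varepsilon\,\Xi_n+C/T_n$. Using the Cauchy--Schwarz inequality on its complement, we obtain
\begin{equation}\label{eq:upper}
\E[\Theta_n^2]\ \leq\ \frac{C\varepsilon^2}{T_n}+\frac{C}{T_n^2}+\frac{C}{T_n}\sqrt{1-\PP(B_n)}.
\end{equation}
Multiplying~\eqref{eq:lower} and~\eqref{eq:upper} by $T_n$ and letting $n\rightarrow\infty$, we get $c_0/3\leq C\varepsilon^2$. This is false when $\varepsilon$ is small enough.
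\end{proof}

\subsection{Proof of the star structure}\label{sub:shape}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
We work on the event where Theorem~\ref{thm:conv} holds and none of (I), (II) and (III) occurs.

For part (a), all components of $G_\infty$ are stars because (I) fails. If $i$ is a center and $ij$ is an edge of its star, then $x_j=x_{ij}=x_ix_j/m_{ij}$. Hence $m_{ij}=x_i$, and $x_i$ is the sum of the $x_e$ over the star.

For part (b), let $j$ be uncovered. Since (II) fails, $Z_{j\sigma(j)}=1$ for some neighbor $\sigma(j)$. By Theorem~\ref{thm:conv}(b), $\alpha_jx_{\sigma(j)}=m_{j\sigma(j)}$, which gives the claim.

For part (c), suppose that $i=\sigma(j)$ is a center and that $\alpha_j=1$. Then no edge $jl$ with $l\neq i$ belongs to $E_\infty$. Indeed, if $l$ were covered we would have $Z_{jl}>0$; otherwise we would have $r_{jl}=\alpha_l>0$, which is case (III). Therefore $1-Z_{ji,n}=O(1/Y_{j,n})=O(n^{-1/2})$. Let $ii'$ be an edge of the star. Then $m_{ii'}=x_i=m_{ij}$, and by~\eqref{eq:rates}
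$$r_{ij,n}-r_{ii',n}\ =\ \frac{m_{ij}}{x_{i,n}}\,(Z_{ji,n}-Z_{i'i,n})\ \geq\ -O(n^{-1/2}).$$
By Lemma~\ref{lem:log}, $Y_{ij,n}/Y_{ii',n}$ is bounded away from $0$. Since $x_{ii'}>0$, this contradicts $x_j=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equal}]
Let $m$ be the common mean. By Theorem~\ref{thm:shape}(a), $x_i\leq m$ for all $i$, with equality only at centers. If $j$ were uncovered, part (b) would force $x_{\sigma(j)}=m$ and $\alpha_j=1$, against part (c). Hence all vertices are covered. By Theorem~\ref{thm:conv}(b), $E_\infty$ is then the edge set of $G_\infty$, and the other edges are reinforced finitely often.
\end{proof}

\section{Proofs of the converse and of the results on signaling}\label{sec:converse}

To prove the converse, we first bring the system close to the target configuration. We then show that it is likely to stay there.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
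Call an edge \emph{idle} if it is neither in $G^*$ nor of the form $j\sigma(j)$. Put $x_e^*:=0$ for $e\notin G^*$ and $\alpha_i^*:=1$ for $i\in G^*$. Choose $\theta>0$ such that $\alpha_j^*+2\theta<1$ for all $j\notin G^*$, and $\alpha_i^*+\alpha_j^*>1+3\theta$ for all edges $ij$. By~\eqref{eq:rates}, we may assume that $\delta$ is so small that $x_{i,k}\geq x_i^*/2$ for $i\in G^*$ and
\begin{equation}\label{eq:pointer}
|r_{j\sigma(j),k}-\alpha_j^*|\ \leq\ \theta\qquad(j\notin G^*),
\end{equation}
whenever $\max_e|x_{e,k}-x_e^*|\leq\delta$ and $Z_{j\sigma(j),k}\geq1-\delta$. We take $\varepsilon>0$ small and then $n$ large. The constants $C$ depend on neither.

\smallskip
\emph{The first $n$ steps.} Fix one center in each star and prescribe the following draws. Each $j\notin G^*$ draws $\sigma(j)$. Each chosen center draws the edges of its star with frequencies $x_e^*/m_e$, up to rounding, and the other vertices of the star draw the center. The only exception is that each $j\notin G^*$ has its own block of $\lfloor\varepsilon n\rfloor$ steps during which $\sigma(j)$ draws $j$. Given the reinforcements, every finite sequence of draws has positive probability. Hence, by the law of large numbers, with positive probability no idle edge is reinforced up to time $n$ and
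$$\max_e|x_{e,n}-x_e^*|\leq C\varepsilon,\qquad x_{j\sigma(j),n}\geq\varepsilon/C\quad(j\notin G^*).$$
From now on we condition on such a history.

\smallskip
\emph{The evolution after time $n$.} Let $\tau$ be the first time $k>n$ at which an idle edge is reinforced or $\max_e|x_{e,k}-x_e^*|>\delta$. Let $B$ be the event that, for all non-idle edges $e$ and all $k>n$,
$$\Big|\log\frac{Y_{e,k}}{Y_{e,n}}-\sum_{q=n}^{k-1}\frac{r_{e,q}}q\Big|\leq\varepsilon,\qquad\Big|\sum_{q=n}^{k-1}\Delta M_{e,q+1}\Big|\leq\varepsilon k.$$
By~\eqref{eq:fourth}, \eqref{eq:log} and Azuma's inequality, $\PP(B)\rightarrow1$ as $n\rightarrow\infty$, uniformly over the histories considered.

Before $\tau$ we have $Z_{j\sigma(j),k}\geq1-C/(\varepsilon n)$, so that~\eqref{eq:pointer} holds. Hence, on $B$ and for $n\leq k\leq\tau$,
\begin{equation}\label{eq:bootstrap}
x_{j\sigma(j),k}\leq C\varepsilon\Big(\frac nk\Big)^{\theta}\quad(j\notin G^*),\qquad
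Y_{i,k}\geq\frac{\varepsilon n}{C}\Big(\frac kn\Big)^{\alpha_i^*-\theta}\quad(i\in V).
\end{equation}
Thus, before $\tau$, a vertex of $G^*$ draws outside its star with probability at most $C\varepsilon(n/k)^\theta$. By~\eqref{eq:rates}, the growth rates of two edges of the same star differ by at most $C\varepsilon(n/k)^\theta$. On $B$, the ratio of their weights therefore changes by a factor $1+O(\varepsilon)$ between $n$ and any time $k\leq\tau$. In addition, the sum of the $h_{e,k}$ over a star of mean $m$ is $m+O(\varepsilon)$, so the total weight of the star is $k(m+O(\varepsilon))$. It follows that, on $B$,
$$\max_e|x_{e,k}-x_e^*|\ \leq\ C\varepsilon\ <\ \delta\qquad(n\leq k\leq\tau).$$

Consequently, on $B$ the time $\tau$ can be finite only if an idle edge is reinforced. Before $\tau$, the endpoints of an idle edge $ij$ draw each other with conditional probability $Y_{ij,0}^2/(Y_{i,k}Y_{j,k})$. Since the bounds~\eqref{eq:bootstrap} at time $k$ define an event of $\F_k$,
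$$\PP(B\cap\{\tau<\infty\})\ \leq\ \frac{C}{(\varepsilon n)^2}\sum_{k\geq n}\Big(\frac nk\Big)^{1+\theta}\ \leq\ \frac{C}{\varepsilon^2n}.$$
For large $n$ the event $B\cap\{\tau=\infty\}$ has positive probability, and on it all the claims hold.
\end{proof}

Finally, we specialize the results to the signaling game, where $m_{ij}=p_i$ for every state $i$ and signal $j$.

\begin{proof}[Proof of Theorem~\ref{thm:signal}]
For part (a), the convergence and the star structure follow from Theorems~\ref{thm:conv} and~\ref{thm:shape}(a). A star containing the state $i$ has mean $p_i$. Hence $x_i\leq p_i$, with equality only if $i$ is a center. If a signal $j$ were uncovered, Theorem~\ref{thm:shape}(b) would give $x_i=p_i$ for $i=\sigma(j)$, and $\alpha_j=1$. This contradicts Theorem~\ref{thm:shape}(c). Moreover, $H_n=\sum_ex_{e,n}r_{e,n}\rightarrow\sum_ex_e$, which is the sum of the means of the stars.

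Part (b) follows from Corollary~\ref{cor:equal}, since one star cannot contain two states and two signals.

For part (c), if $d_1=2$ and $p_1=p_2$, then $K=2$ in part (b), and $H_n\rightarrow1$ a.s. Conversely, by part (a), $H_n\rightarrow1$ requires every state to lie in a star with no other state. This is impossible if $d_2<d_1$, so assume that $d_2\geq d_1$.

If the probabilities are not all equal, say $p_1>p_2$, match each state $i\geq3$ to a signal of its own, and attach all remaining signals to state $1$. Give one of these signals a weight larger than $p_2$, and take it as $\sigma(2)$. If the probabilities are equal and $d_1\geq3$, attach states $1$ and $2$ to one signal, and divide the other signals among the other states, giving each at least one. In both cases, Theorem~\ref{thm:converse} shows that $\lim_nH_n<1$ with positive probability.
\end{proof}

\end{document}
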